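\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fpbar}{\overline{\F}_p}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bfF}{\boldsymbol{F}}
\newcommand{\bfG}{\boldsymbol{G}}
\newcommand{\bfU}{\boldsymbol{U}}
\newcommand{\bfX}{\boldsymbol{X}}
\newcommand{\bfx}{\boldsymbol{x}}
\newcommand{\bfxi}{\boldsymbol{\xi}}
\newcommand{\bfeta}{\boldsymbol{\eta}}
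\newcommand{\mand}{\qquad\text{and}\qquad}

\begin{document}

\title[Polynomial Equations Modulo Primes]
{An Elementary Approach to Reductions Modulo Primes of Systems of Polynomial Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of D'Andrea, Ostafe, Shparlinski and Sombra on the primes modulo which an integer polynomial system with finitely many complex zeros has a different number of zeros. The proof compares the size of a determinant with its divisibility, and needs neither an effective Nullstellensatz nor arithmetic intersection theory.

It also sharpens the theorem. For polynomials in $m$ variables of degree at most $d$ and height at most $h$, the logarithm of the product of these primes is at most $(2m+3)d^{2m}(h+d\log(m+1))$.
\end{abstract}

\maketitle

\section{Introduction}

Our purpose is to show that the primes of bad reduction of a zero-dimensional polynomial system can be bounded by linear algebra.

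Consider polynomials
$$
F_1,\ldots,F_s\in\Z[X_1,\ldots,X_m]
$$
of degree at most $d$ and height at most $h$, with $T<\infty$ common zeros in $\C^m$. D'Andrea, Ostafe, Shparlinski and Sombra~\cite[Theorem~2.1]{DOSS} have shown that there are also $T$ common zeros over $\Fpbar$, unless $p$ divides a certain positive integer $\fA$ with $\log\fA=O_{m,s}(d^{3m+1}h+d^{3m+2})$. They have applied this to periodic points and orbit intersections of algebraic dynamical systems. The case $T=0$ goes back to~\cite{HMPS,Koi}.

The proof in~\cite{DOSS} uses flat schemes over $\Z$, the theory of eliminant ideals, and two substantial results from~\cite{DKS,KPS}: the \emph{arithmetic B\'ezout inequality} and the \emph{arithmetic Nullstellensatz}. Recently, Elliott and Schost~\cite{ES} have treated systems of any dimension, with a bound $O(m^{14}shd^{3m+4})$. They follow an algorithm for Chow forms step by step modulo $p$, and they too work with heights of varieties.

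Here we attach to a system a sequence of nonzero determinants $\Delta_n$, whose rows are products of at most $n$ of the given polynomials and a monomial. Hadamard's inequality bounds their size. On the other hand, a zero modulo a prime that is not explained by the zeros over the field of fractions forces a large power of this prime to divide $\Delta_n$ (Lemma~\ref{lem:div}). We compare the two estimates as $n\to\infty$, over two different rings:
\begin{itemize}
\item over $\Z$, this bounds the primes at which new zeros appear (Lemma~\ref{lem:vert});
\item over a polynomial ring, it bounds the height of the complex zeros (Lemma~\ref{lem:height}), and hence the primes at which they collide or go to infinity.
\end{itemize}
Only the classical form of Hilbert's Nullstellensatz is needed, because the degrees that it leaves uncontrolled disappear in the limit. The outcome is Theorem~\ref{thm:main}, which contains~\cite[Theorem~2.1]{DOSS} with its explicit constants.

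Several of the ideas have earlier sources. Playing the size of a determinant against its $p$-adic valuation is the principle of the determinant method, as in~\cite{HB}. Bases adapted to a filtration by products of given polynomials are used by Corvaja and Zannier~\cite{CZ} in Diophantine approximation. For two univariate polynomials, common zeros modulo $p$ are related to the valuation of the Sylvester determinant in~\cite{GGIS}. For $T=0$, it is well known that one can apply Hadamard's inequality to the linear system given by an effective Nullstellensatz, see for instance~\cite{BFKM}, but the exponent of $d$ is then quadratic in $m$. Finally, our last step, which uses the leading coefficient and the discriminant of an eliminant, follows~\cite[\S\S2.4--2.5]{DOSS}; see also~\cite{Liu} for this use of discriminants. The contribution of this paper is Lemma~\ref{lem:div} and its two applications.

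\section{Modular Reduction via Determinants}

\subsection{General notation}

We write $\bfX=(X_1,\ldots,X_m)$ and $\bfU=(U_0,\ldots,U_m)$ for two groups of variables. For a tuple $\bfG=(G_1,\ldots,G_t)$ and a vector $\alpha$ of $t$ nonnegative integers, we put $\bfG^\alpha=\prod_jG_j^{\alpha_j}$ and $|\alpha|=\sum_j\alpha_j$. The polynomials of degree at most $D$ over a ring $R$ form the module $R[\bfX]_{\le D}$.

An integer polynomial has \emph{height} at most $h$ if all its coefficients have absolute value at most $e^h$. For a complex polynomial $G$, we let $\|G\|_1$ be the sum of the absolute values of its coefficients. This norm is submultiplicative. For $\bfxi\in\C^m$ we put
$$
\langle\bfxi\rangle=\max\{1,|\xi_1|,\ldots,|\xi_m|\}
\mand
L(\bfxi)=U_0+\xi_1U_1+\ldots+\xi_mU_m.
$$

\subsection{The number of zeros modulo a prime}

We prove the following statement.

\begin{theorem}\label{thm:main}
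Let $m,d\ge1$ be integers and let $h\ge0$. Suppose that $F_1,\ldots,F_s\in\Z[\bfX]$ have degree at most $d$ and height at most $h$, and have exactly $T<\infty$ distinct common zeros in $\C^m$. Then there is a positive integer $\fA$ with
$$
\log\fA\le(2m+3)\,d^{2m}\bigl(h+d\log(m+1)\bigr)
$$
such that, for every prime $p\nmid\fA$, the reductions of $F_1,\ldots,F_s$ modulo $p$ have exactly $T$ distinct common zeros in $\Fpbar^{\,m}$.
\end{theorem}

A term by term comparison gives the bound of~\cite[Theorem~2.1]{DOSS}.

\begin{cor}
The integer $\fA$ in Theorem~\ref{thm:main} satisfies
$$
\log\fA\le(11m+4)d^{3m+1}h+(55m+99)\log\bigl((2m+5)s\bigr)d^{3m+2}.
$$
\end{cor}

From now on, $\bfF=(F_1,\ldots,F_s)$ is as in Theorem~\ref{thm:main} and $V\subset\C^m$ is its set of zeros. We set
$$
H=(m+1)^de^h\mand B=H^{(m+1)d^m}.
$$
There are at most $(m+1)^d$ monomials of degree at most $d$, so $\|F_j\|_1\le H$ for all $j$. Also, $H\ge m+1\ge2$.

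\subsection{Preliminaries}\label{sec:prelim}

As $V$ is finite, Hilbert's Nullstellensatz shows that $\Q[\bfX]/(\bfF)$ has finite dimension. Thus each $X_i$ is a root, modulo $(\bfF)$, of a nonzero univariate polynomial over $\Q$. In particular, the points of $V$ are algebraic, and $\bfF$ has no further zeros over any field containing~$\C$.

We need B\'ezout's inequality, and include a standard dimension count that proves it.

\begin{lemma}\label{lem:bezout}
We have $T\le d^m$.
\end{lemma}

\begin{proof}
Let $J=(\bfF)\subseteq\C[\bfX]$, and choose $c$ such that $\C[\bfX]_{\le c}$ maps onto $\C[\bfX]/J$. Then $J^k/J^{k+1}$ is spanned by the $\bfF^\alpha\bfX^\beta$ with $|\alpha|=k$ and $|\beta|\le c$. Hence $\C[\bfX]_{\le dn+c}$ maps onto $\C[\bfX]/J^n$. By the Chinese remainder theorem, this ring maps onto $\prod_{\bfxi\in V}\C[\bfX]/\fm_{\bfxi}^n$, where $\fm_{\bfxi}$ is the maximal ideal of $\bfxi$. Therefore $T\binom{n+m-1}{m}\le\binom{dn+c+m}{m}$, and we let $n\to\infty$.
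\end{proof}

The \emph{Mahler measure} $M(P)$ of a nonzero $P\in\C[\bfU]$ is the exponential of the mean of $\log|P|$ on the torus $|U_0|=\ldots=|U_m|=1$, see~\cite[\S1.6]{BG}. It is multiplicative, and it is at most the maximum of $|P|$ on this torus. By Jensen's formula, applied to one variable at a time, $M(P)$ is at least the absolute value of the leading coefficient of $P$ in any lexicographic order. In particular,
\begin{equation}\label{eq:mahler}
M(P)\ge1\quad\text{for }0\ne P\in\Z[\bfU],
\mand
M(L(\bfxi))\ge\langle\bfxi\rangle .
\end{equation}

\subsection{Determinants of adapted bases}\label{sec:det}

Let $R$ be an integral domain with field of fractions $K$, and let $\bfG=(G_1,\ldots,G_t)$ be polynomials in $R[\bfX]_{\le d}$. For $n\ge1$ put
$$
D=dn+\lfloor\sqrt n\rfloor,\qquad
N_n=\binom{D+m}{m},\qquad
\nu_n=\binom{n+m}{m+1}.
$$
Since $N_n\sim(dn)^m/m!$ and $\nu_n\sim n^{m+1}/(m+1)!$, we have
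\begin{equation}\label{eq:limit}
\lim_{n\to\infty}H^{nN_n/\nu_n}=H^{(m+1)d^m}=B.
\end{equation}

Consider the sets
$$
\cS_k=\{\bfG^\alpha\bfX^\beta \mid |\alpha|=k,\ |\beta|\le D-dk\},
\qquad k=0,\ldots,n.
$$
Expanding one factor $G_j$ into monomials shows that each element of $\cS_{k+1}$ is an $R$-linear combination of elements of $\cS_k$. Choose a basis $\cB_n\subseteq\cS_n$ of the $K$-span of $\cS_n$. Then, for $k=n-1,\ldots,0$ in turn, extend $\cB_{k+1}$ by elements of $\cS_k$ to a basis $\cB_k$ of the $K$-span of $\cS_k$. The last set $\cB_0$ is a basis of $K[\bfX]_{\le D}$. We fix these choices for each $n$, and let
$$
\Delta_n=\Delta_n(\bfG)\in R\setminus\{0\}
$$
be the determinant of the $N_n\times N_n$ matrix whose rows are the coefficient vectors of the elements of $\cB_0$.

Let $\sigma\colon R\to\C$ be a ring homomorphism with $\|\sigma(G_j)\|_1\le H$ for all $j$. After applying $\sigma$, each row has $\ell^1$-norm at most $H^n$, and so Hadamard's inequality gives
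\begin{equation}\label{eq:hadamard}
|\sigma(\Delta_n)|\le H^{nN_n}.
\end{equation}

The next lemma is the core of the paper.

\begin{lemma}\label{lem:div}
Let $\cO\supseteq R$ be a discrete valuation ring with uniformiser $\pi$ and field of fractions $K'$. Suppose that $\bfx\in\cO^m$ and $g\in\cO[\bfX]$ satisfy
$$
G_1(\bfx)\equiv\ldots\equiv G_t(\bfx)\equiv0,\qquad g(\bfx)\not\equiv0\pmod\pi,
$$
and that $g=A_1G_1+\ldots+A_tG_t$ with $A_j\in K'[\bfX]$. Then $\pi^{\nu_n}$ divides $\Delta_n$ in $\cO$ for all sufficiently large $n$.
\end{lemma}

\begin{proof}
Take any $n$ with $\sqrt n\ge\max_j\deg A_j$. Consider the ideals
$$
I=(G_1,\ldots,G_t)\ \subseteq\ \fm=(\pi,X_1-x_1,\ldots,X_m-x_m)
$$
of $\cO[\bfX]$, and the local ring $Q=\cO[\bfX]/\fm^n$. Then $I^nQ=0$ and $g$ is a unit in $Q$. Expansion in powers of $\bfX-\bfx$ identifies the $\cO$-module $Q$ with $\bigoplus_{|\beta|<n}\cO/(\pi^{n-|\beta|})$, which has length $\nu_n$.

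Let $P_k$ be the $\cO$-span of $\cS_k$ and let $\Lambda$ be the $\cO$-span of $\cB_0$. Thus
$$
\cO[\bfX]_{\le D}=P_0\supseteq P_1\supseteq\ldots\supseteq P_n
\mand P_k\subseteq I^k.
$$
The valuation of $\Delta_n$ is the length of $P_0/\Lambda$. We have to show that this is at least the length of $Q$.

An element of $\Lambda$ has its coordinates with respect to $\cB_0$ in $\cO$. If it also lies in the $K'$-span $K'P_k$ of $P_k$, then its coordinates outside $\cB_k$ vanish. As $\cB_k\subseteq P_k$, this gives
\begin{equation}\label{eq:adapted}
\Lambda\cap K'P_k\subseteq P_k,\qquad k=0,\ldots,n.
\end{equation}

For $0\le k<n$, let $C_k$ be the $\cO$-span of the polynomials
$$
g\,\bfG^\alpha\bfX^\beta,\qquad |\alpha|=k,\quad |\beta|<n-k.
$$
This module has three properties.

\smallskip
(i) \emph{We have $C_k\subseteq P_k\cap K'P_{k+1}$.} Indeed, $g\bfX^\beta=\sum_jG_jA_j\bfX^\beta$, where
$$
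\deg(A_j\bfX^\beta)\le\lfloor\sqrt n\rfloor+n-k-1\le D-d(k+1).
$$
Hence $g\,\bfG^\alpha\bfX^\beta\in K'P_{k+1}$. Moreover, $g\bfX^\beta$ has degree at most $D-dk$ and coefficients in $\cO$, so $g\,\bfG^\alpha\bfX^\beta\in P_k$.

\smallskip
(ii) \emph{We have $C_k\cap(P_{k+1}+\Lambda)\subseteq I^{k+1}$.} Let $f=f'+\lambda$ with $f\in C_k$, $f'\in P_{k+1}$ and $\lambda\in\Lambda$. By (i), $\lambda=f-f'$ lies in $K'P_{k+1}$, and so in $P_{k+1}$ by~\eqref{eq:adapted}. Hence $f\in P_{k+1}\subseteq I^{k+1}$.

\smallskip
(iii) \emph{The image of $C_k$ in $Q$ is $I^kQ$.} As $g$ is a unit in $Q$, the ideal $I^kQ$ is generated by the $g\,\bfG^\alpha$ with $|\alpha|=k$. These lie in $\fm^k$, so their multipliers only matter modulo $\fm^{n-k}$. Modulo $\fm^{n-k}$, every polynomial is congruent to one of degree less than $n-k$.

\smallskip
By (i), (ii) and (iii), there are an injection and a surjection
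$$
\frac{P_k+\Lambda}{P_{k+1}+\Lambda}
\ \hookleftarrow\
\frac{C_k}{C_k\cap(P_{k+1}+\Lambda)}
\ \twoheadrightarrow\
\frac{I^kQ}{I^{k+1}Q}.
$$
We add up lengths over $k=0,\ldots,n-1$. On the left the total is at most the length of $P_0/\Lambda$, and on the right it is the length of $Q$.
\end{proof}

\subsection{Vertical primes and the height of the eliminant}

We first apply Lemma~\ref{lem:div} with $\pi$ a prime number.

\begin{definition}
A prime $p$ is \emph{vertical} for $\bfF$ if some $g\in\Z[\bfX]$ vanishes at every point of $V$, but not at every zero of $\bfF$ in $\Fpbar^{\,m}$.
\end{definition}

\begin{lemma}\label{lem:vert}
There are finitely many vertical primes, and their product is at most $B$.
\end{lemma}

\begin{proof}
Take $R=\Z$ and $\Delta_n=\Delta_n(\bfF)$. Let $p$ be vertical, let $g$ be as in the definition, and let $\bfeta\in\Fpbar^{\,m}$ be a zero of $\bfF$ with $g(\bfeta)\ne0$. By Hilbert's Nullstellensatz, after replacing $g$ by a power we can assume that it belongs to the ideal generated by $\bfF$ in $\Q[\bfX]$.

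Let $\cO$ be the ring of integers of the unramified extension of $\Q_p$ with residue field $\F_p(\bfeta)$, and lift $\bfeta$ to $\bfx\in\cO^m$. As $p$ is a uniformiser of $\cO$, Lemma~\ref{lem:div} shows that $p^{\nu_n}$ divides the integer $\Delta_n$ for all large $n$.

The nonzero integers $\Delta_n$ do not depend on $p$. So, if $q$ is a product of finitely many distinct vertical primes, then by~\eqref{eq:hadamard}
$$
q^{\nu_n}\le|\Delta_n|\le H^{nN_n}
$$
for all large $n$. Now~\eqref{eq:limit} gives $q\le B$, and both claims follow.
\end{proof}

Next we apply Lemma~\ref{lem:div} with $\pi$ a linear form. The set $V$ is stable under Galois conjugation, so $\prod_{\bfxi\in V}L(\bfxi)$ has rational coefficients, and that of $U_0^T$ is $1$. Let $a\ge1$ be their least common denominator. Then the \emph{eliminant}
$$
E=a\prod_{\bfxi\in V}L(\bfxi)\in\Z[\bfU]
$$
is a primitive polynomial. When $T=0$ we have $E=a=1$.

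\begin{lemma}\label{lem:height}
We have $a\prod_{\bfxi\in V}\langle\bfxi\rangle\le M(E)\le B$.
\end{lemma}

\begin{proof}
The first inequality follows from~\eqref{eq:mahler}. For the second, take $R=\Z[\bfU]$ and
$$
\bfG=(F_1,\ldots,F_s,\ U_0+U_1X_1+\ldots+U_mX_m).
$$
By \S\ref{sec:prelim}, the zeros of $\bfF$ over the algebraic closure of $\C(\bfU)$ are the points $\bfxi\in V$, and there the last polynomial takes the value $L(\bfxi)\ne0$. By Hilbert's Nullstellensatz, $\bfG$ generates the unit ideal of $\C(\bfU)[\bfX]$.

Hence, for each $\bfxi\in V$, Lemma~\ref{lem:div} applies to the localisation $\cO$ of $\C[\bfU]$ at the prime ideal generated by $\pi=L(\bfxi)$, with $\bfx=\bfxi$ and $g=1$. No two of the forms $L(\bfxi)$ are proportional, so $E^{\nu_n}$ divides $\Delta_n=\Delta_n(\bfG)$ in $\C[\bfU]$ for all large $n$. The quotient has rational coefficients, and by Gauss's lemma they are integers, since $E$ is primitive. By~\eqref{eq:mahler}, the quotient has Mahler measure at least $1$.

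As $m+1\le H$, the bound~\eqref{eq:hadamard} holds when $\sigma$ is the evaluation at any point of the unit torus. Therefore
$$
M(E)^{\nu_n}\le M(\Delta_n)\le H^{nN_n}
$$
for all large $n$, and~\eqref{eq:limit} gives $M(E)\le B$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

If $T\le1$, put $W=1$. Otherwise put
$$
W=a^{2T-2}\prod_{\bfxi\ne\bfxi'}\bigl(L(\bfxi)-L(\bfxi')\bigr),
$$
where the product is over ordered pairs of distinct points of $V$. Up to sign, this is the discriminant of $E$ with respect to $U_0$, so it is a nonzero polynomial with integer coefficients. Let $b$ be the absolute value of the leading coefficient of $W$ in a lexicographic order, let $q$ be the product of the vertical primes, and set
$$
\fA=qab.
$$

The coefficients of $L(\bfxi)-L(\bfxi')$ have absolute value at most $2\langle\bfxi\rangle\langle\bfxi'\rangle$, and leading coefficients multiply. So for $T\ge2$ we have
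$$
b\le2^{T(T-1)}\Bigl(a\prod_{\bfxi\in V}\langle\bfxi\rangle\Bigr)^{2T-2}.
$$
By Lemmas~\ref{lem:bezout} and~\ref{lem:height}, it follows that $b\le2^{d^{2m}}B^{2d^m-2}$, and this also holds for $T\le1$. Lemmas~\ref{lem:vert} and~\ref{lem:height} give $q\le B$ and $a\le B$. Since $H\ge2$, we obtain
$$
\fA\le2^{d^{2m}}B^{2d^m}\le H^{(2m+3)d^{2m}},
$$
which is the required bound.

Now let $p\nmid\fA$ be a prime. We show that reduction modulo $p$ is a bijection from $V$ to the set of zeros of $\bfF$ in $\Fpbar^{\,m}$.

\smallskip
\emph{Reduction is defined, since $p\nmid a$.} For each $i$, the polynomial $a\prod_{\bfxi\in V}(U_0-\xi_i)$ is a specialisation of $E$ and has integer coefficients. Thus the ring $\cR$ generated over $\Z[1/a]$ by the coordinates of the points of $V$ is integral over $\Z[1/a]$. The map $\Z[1/a]\to\F_p$ therefore extends to a homomorphism $\cR\to\Fpbar$, which we denote by a bar. For $\bfxi\in V$, the point $\overline{\bfxi}$ is a zero of $\bfF$.

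\smallskip
\emph{It is injective, since $p\nmid b$.} If $\overline{\bfxi}=\overline{\bfxi'}$ for two distinct points of $V$, then $W$ vanishes modulo $p$, and so does $b$.

\smallskip
\emph{It is surjective, since $p\nmid q$.} Consider
$$
E\Bigl(-\sum_{i=1}^mU_iX_i,\,U_1,\ldots,U_m\Bigr)
=a\prod_{\bfxi\in V}\ \sum_{i=1}^mU_i(\xi_i-X_i)
$$
as a polynomial in $U_1,\ldots,U_m$. Its coefficients belong to $\Z[\bfX]$ and vanish on $V$. Let $\bfeta\in\Fpbar^{\,m}$ be a zero of $\bfF$. As $p$ is not vertical, these coefficients vanish at $\bfeta$ too, that is,
$$
\overline a\prod_{\bfxi\in V}\ \sum_{i=1}^mU_i\bigl(\overline{\xi_i}-\eta_i\bigr)=0
\qquad\text{in }\Fpbar[U_1,\ldots,U_m].
$$
Since $\overline a\ne0$, one of the linear factors is zero, and so $\bfeta=\overline{\bfxi}$ for some $\bfxi\in V$. When $T=0$, the same identity shows that no such $\bfeta$ exists.

\smallskip
Hence $\bfF$ has exactly $T$ zeros in $\Fpbar^{\,m}$. \qed

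\section{Some remarks}

The term $\lfloor\sqrt n\rfloor$ in \S\ref{sec:det} can be replaced by any sequence of nonnegative integers that tends to infinity and is $o(n)$. Its only role is to absorb the unknown degrees of the $A_j$ in Lemma~\ref{lem:div}. Accordingly, the method gives no bound for the degrees or the heights in a B\'ezout identity, and it does not reprove the arithmetic Nullstellensatz.

The finiteness of $V$ plays no part in Lemma~\ref{lem:vert}, which therefore holds for systems of any dimension. Its bound does not involve the degree or the height of the polynomial $g$. This is the source of the smaller exponent in Theorem~\ref{thm:main}: in~\cite{DOSS}, the corresponding step applies the arithmetic Nullstellensatz to the eliminant, in $2m+1$ variables. By contrast, Lemma~\ref{lem:height} gives a bound for $\log M(E)$ that is weaker, by a factor of about $d$, than the one coming from the arithmetic B\'ezout inequality.

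Finally, Theorem~\ref{thm:main} can be substituted for~\cite[Theorem~2.1]{DOSS} in the dynamical applications. For example, in the proof of~\cite[Theorem~4.3]{DOSS}, the $k$-periodic points of a polynomial map of degree $d\ge2$ are defined by equations of degree at most $d^k$ and height $O_{d,h,m}(d^k)$. The bound $O_{d,h,m}(d^{k(3m+2)})$ obtained there for the logarithm of the exceptional integer thus becomes $O_{d,h,m}(d^{k(2m+1)})$.

\end{document}
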